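\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\rm M}^{\delta}_{G}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Second homotopy groups of moduli of principal bundles]{Second homotopy groups of moduli of principal bundles on curves}
\author{Claude}
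\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second homotopy group of the moduli space of semistable principal $G$--bundles on a compact Riemann surface of genus $g\geq2$, for every connected reductive complex group $G$ and every topological type. Its rank is the number of simple factors of $G$. Its torsion is the kernel of a homomorphism from a finite group, given by explicit generators and relations, to a Heisenberg group. Whereas the fundamental group of the moduli space is always free abelian, this torsion can have rank exponential in $g$. In each genus it can contain any prescribed finite abelian group, even with $G$ semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq2$ and $G$ is a connected reductive complex group. For $\delta\in\pi_1(G)$, we write $\M$ for the projective moduli space of semistable $G$--bundles on $X$ of type $\delta$. Biswas, Mukhopadhyay and Paul \cite{BMP} proved that $\pi_1(\M)\cong\Z^{2gr}$, where $r=\dim G/[G,G]$. The trivial topological type had been treated in \cite{BLR}. Thus the fundamental group does not see the semisimple part of $G$. We compute $\pi_2(\M)$, which does, with no restriction on $G$ or $\delta$.

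The answer is built from the following objects. Take integers $n\geq1$ and $d$, and put $h=\gcd(n,d)$. Let $\cH_n$ be the central extension of $H^1(X,\mu_n)$ by ${\rm U}(1)$ whose commutator is the Weil pairing $e_n$, and let $\cH_{n,d}=\cH_n/\mu_{n/h}$. Consider the $f\in\cH_n$ that lie over classes of order $n$ and satisfy
\[
f^n=(-1)^{(n-1)d}.
\]
Let $F_{n,d}\subset\cH_{n,d}$ consist of the images of all their powers. Two elements of $F_{n,d}$, lying over $\theta$ and $\phi$, are \emph{compatible} if the group they generate is contained in $F_{n,d}$ and has order dividing $nh\cdot\operatorname{ord}e_n(\theta,\phi)$.

Let $K=K_1\times\dots\times K_s$, with $K_i$ simple, be the compact form of the universal cover of $[G,G]$. Its center $Z=\prod Z_i$ contains $A=\pi_1([G,G])$. Let $c=(c_i)$ be the image of $\delta$ in $\pi_1(G/Z(G))=Z$.

If $K_i$ is $\SU(n)$, $\Sp(n)$, or $\Spin(2n)$ with $n\geq5$, let $n_i$ be the dimension of its standard complex representation, and let $\chi_i:Z_i\to\mu_{n_i}$ be the central character. If $K_i$ is exceptional or $\Spin(2n+1)$ with $n\geq3$, put $n_i=1$ and $\chi_i=1$. Write $\chi_i(c_i)=e^{2\pi\sqrt{-1}d_i/n_i}$. Pulling back $\cH_{n_i,d_i}$, $F_{n_i,d_i}$ and compatibility along $\chi_i$ gives an extension $\cH^{i}$ of $H^1(X,Z_i)$, a subset $F^{i}\subset\cH^{i}$, and a relation on $F^{i}$. For $K_i=\Spin(8)$ these three objects are given in Definition \ref{d4}.

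Finally, let $\cH\subset\prod\cH^{i}$ be the preimage of $\Gamma=H^1(X,A)$, and put $F=\cH\cap\prod F^{i}$. Two elements of $F$ are compatible if they are so in every factor. Let $U$ be the group with generators $[f]$, $f\in F$, and relations
\begin{equation}\label{rel}
\begin{aligned}
{}[f][f'][f]^{-1}&=[ff'f^{-1}]&&\text{for all }f,f',\\
[f][f']&=[ff']&&\text{for compatible }f,f'.
\end{aligned}
\end{equation}
Let $\cT$ be the kernel of $U\to\cH$, $[f]\mapsto f$.

\begin{theorem}\label{main}
The group $U$ is finite, and $\pi_2(\M)\cong\Z^s\oplus\cT$.
\end{theorem}

The proof also recovers the theorem of \cite{BMP}. Theorem \ref{main} reduces $\pi_2(\M)$ to a finite computation with the intersection form of $X$. We do not give a closed formula for the invariant factors of $\cT$ in general. The next result shows how much they vary.

\begin{theorem}\label{ex}\mbox{}
\begin{enumerate}
\item Every prime dividing $|\cT|$ divides $|A|$. In particular, $\pi_2(\M)\cong\Z^s$ when $[G,G]$ is simply connected.
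\item Let $p$ be an odd prime, let $G=({\rm GL}_p\times{\rm SL}_p)/\mu_p$ with $\mu_p$ diagonal, and let $\delta$ come from a generator of $\pi_1({\rm GL}_p)$. Then
\[
\pi_2(\M)\cong\Z^2\oplus(\Z/p)^{t},\qquad t=\frac{p^{2g}-1}{p-1}-2g.
\]
\item For every $X$, every finite abelian group embeds in $\pi_2(\M)$ for some semisimple $G$ and some $\delta$.
\end{enumerate}
\end{theorem}

The closest earlier computations concern different spaces. Low homotopy groups of moduli of \emph{stable} vector bundles were found in \cite{DU}. For free groups, $\pi_2$ of the ${\rm GL}_n$ and ${\rm SL}_n$ character varieties vanishes \cite{FLR}. In genus one, with $G$ simple and simply connected, the moduli space is a weighted projective space, and its $\pi_2$ is compared with that of the space of commuting pairs in \cite{AGG}.

As in \cite{BLS} and \cite{BMP}, we study the action of $\Gamma$ on a twisted moduli space $Y$. By Armstrong's theorem, $\pi_1(Y/\Gamma)$ depends only on which elements have fixed points. For $\pi_2(Y/\Gamma)$ one must know the components of the fixed loci, and which pairs of components meet (Section \ref{s2}). In Sections \ref{s3} and \ref{s4} we show that the components are indexed by $F$, and that two of them meet exactly when their indices are compatible.

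The index of a component is a Chern--Simons invariant. Borel, Friedman and Morgan \cite{BFM} used such invariants in the same way for flat bundles on the three-torus. For vector bundles, the fixed loci of single elements go back to \cite{NR}, and subgroups with two generators were used in \cite{BHH} to study unramified Brauer groups.

Here is an application, for $G$ semisimple. The Kummer sequence identifies the torsion of $H^2_{\text{\'et}}(\M,\mathbb G_m)$ with the quotient of $H^2(\M,\Q/\Z)$ by $\operatorname{Pic}(\M)\otimes\Q/\Z$. The $s$--dimensional space $H^2(\M,\Q)$ is spanned by pullbacks of ample classes from the moduli spaces of the simple adjoint quotients of $G$. Since $\M$ is simply connected, we obtain:

\begin{corollary}
For semisimple $G$, the cohomological Brauer group of $\M$ is $\Hom(\cT,\Q/\Z)$.
\end{corollary}

The Brauer groups of the moduli stack and of the smooth locus of $\M$ were computed in \cite{BH}.

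\section{Second homotopy group of an orbit space}\label{s2}

In this section $K$ is any compact, connected, simply connected Lie group, possibly trivial, and $\Gamma$ is any finite abelian group. Let $K\times\Gamma$ act semialgebraically on a compact, simply connected semialgebraic set $W$, with quotient $\pi:W\to N$. Put
\[
I=\{(y,a)\in W\times(K\times\Gamma)\ :\ ay=y\}.
\]
We assume that $I\to\Gamma$ is onto and that $H_2(W,\Z)\cong\Z^s$. We also fix line bundles $L_1,\dots,L_s$ forming a basis of $H^2(W,\Z)$, and a central extension $\cH$ of $\Gamma$ by ${\rm U}(1)^s$. We assume that the action lifts to an action of $K\times\cH$ on each $L_i$, with ${\rm U}(1)^s$ acting through its $i$-th coordinate.

The \emph{weight} of $(y,k,\theta)\in I$ is the unique $f\in\cH$ over $\theta$ such that $(k,f)$ acts trivially on all the fibers $L_{i,y}$.

Let $U$ be generated by the connected components $[y,a]$ of $I$, subject to
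\[
[y,a][y,a']=[y,aa'],\qquad [y,a][y',a'][y,a]^{-1}=[ay',aa'a^{-1}].
\]
Since $K$ acts trivially on $\pi_0(I)$, the kernel $C$ of $U\to\Gamma$ is central. There are finitely many generators, and they have finite order because stabilizers have finitely many components. So $U$ is a finite nilpotent group. Weights are roots of unity of bounded order times fixed lifts, so they are constant on components of $I$. They define a homomorphism $w:U\to\cH$.

\begin{proposition}\label{orbit}
The space $N$ is simply connected, there is an exact sequence
\[
0\longrightarrow H_2(W,\Z)\longrightarrow H_2(N,\Z)\longrightarrow C\longrightarrow0,
\]
and $\pi_2(N)\cong\Z^s\oplus\ker w$.
\end{proposition}

\begin{proof}
As $K$ is connected, $W/K$ is simply connected \cite[II.6.3]{Br}. Every element of $\Gamma$ has a fixed point on it, so $N$ is simply connected by \cite{Ar}.

Let $D$ be the discrete group of all roots of unity. Using gerbes, we identify $\Hom(C,D)$ with the kernel of $H^2(N,D)\to H^2(W,D)$.

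Given $\lambda:C\to D$, push $U$ out to a central extension $\Gamma'$ of $\Gamma$ by $D$. Put $E=K\times\Gamma'$, and define $\sigma:I\to E$ by $\sigma(y,k,\theta)=(k,[y,k,\theta])$. This map is continuous, equivariant for conjugation, and a homomorphism on each stabilizer. For $V\subset N$ open, let $\mathfrak G_\lambda(V)$ be the groupoid of $E$--equivariant $D$--torsors on $\pi^{-1}(V)$ such that $D\subset E$ acts by the structure action and each $\sigma(y,a)$ acts trivially on the fiber over $y$.

Such torsors exist locally. Over an orbit with stabilizer $S$, take $E/\sigma(S)$, and pull it back along an equivariant deformation retraction of a neighborhood. The condition on $\sigma$ persists, because the deformation gives paths in $I$. Two objects differ by an equivariant torsor on which stabilizers act trivially, that is, by a $D$--torsor on $V$. So $\mathfrak G_\lambda$ is a $D$--gerbe. Its class is additive in $\lambda$, and forgetting the action trivializes its pullback to $W$.

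If $\mathfrak G_\lambda$ has a global object, then the underlying torsor is $W\times D$. The group $E$ acts on it through a character which is the identity on $D$ and kills $\sigma(I)$. Hence $\lambda=1$.

Conversely, let $\mathfrak G$ be a $D$--gerbe on $N$ such that $\pi^*\mathfrak G$ has a global object $P$. This object is unique up to isomorphism. The lifts to $P$ of elements of $K\times\Gamma$ therefore form a covering group with central kernel $D$. It has the form $K\times\Gamma'$, since $K$ is simply connected. Send $(y,a)\in I$ to the lift of $a$ that is the identity at $y$. This defines a homomorphism $U\to\Gamma'$, and hence $\lambda:C\to D$. The functor $Q\mapsto\operatorname{Isom}(\pi^*Q,P)$ identifies $\mathfrak G$ with $\mathfrak G_\lambda$, up to inversion of the band. Dualizing, the cokernel of $H_2(W,\Z)\to H_2(N,\Z)$ is $C$.

Put $e=|C|$. Then $K\times w(U)$ acts on $L_i^e$ through $K\times\Gamma$, with stabilizers acting trivially. So $L_i^e$ descends to a line bundle $L_i'$ on $N$. Comparing a local $e$-th root of $L_i'$ with $L_i$ gives an object of $\mathfrak G_{w_i}$, where $w_i$ is the $i$-th coordinate of $w|_C$. Thus, up to sign, $\mathfrak G_{w_i}$ has class $c_1(L_i')/e$ modulo $\Z$. The classes $c_1(L_i')/e$ define a map $H_2(N,\Z)\to\Q^s$. It restricts to the standard inclusion of $H_2(W,\Z)=\Z^s$, and it induces $w^{\pm1}$ on $C$. Its kernel is the torsion subgroup, and this maps isomorphically onto $\ker w$. The Hurewicz theorem completes the proof.
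\end{proof}

\section{Fixed points on twisted moduli spaces}\label{s3}

In this section and the next, $K$ is simple and simply connected, and $c$ lies in its center $Z$. Let $\mu:K^{2g}\to K$ be the product of commutators, and put
\[
R=\mu^{-1}(c),\qquad Y=R/K.
\]
Then $Y$ is the twisted moduli space of \cite{BLS}. The group $K\times H^1(X,Z)$ acts on $R$ by conjugation and multiplication. If $(k,\theta)$ fixes $\rho$, we say that $k$ \emph{realizes} $\theta$ at $\rho$. For $K=\SU(n)$ and $c=e^{2\pi\sqrt{-1}d/n}$, we call $d$ the \emph{degree}. Cup products on $X$ are written $\la x,y\ra$.

\subsection{The line bundle}\label{line}

Fix a maximal torus $\mathfrak t/Q^\vee$, and normalize the invariant inner product so that $(\alpha^\vee,\alpha^\vee)=2$ for long roots $\alpha$. For a closed subgroup $Z\subset H\subset K$, a \emph{twisted $H$--bundle} is an $H/Z$--bundle on $X$, lifted to $H$ away from a fixed point, around which the lift has monodromy $c$. Let $\mathcal A$ be the space of connections on the twisted $K$--bundle, and let $\mathcal G_0$ be the based gauge group. Then $R=\mathcal A^{\rm flat}/\mathcal G_0$.

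The stratum of unstable Harder--Narasimhan type $\tau$ has complex codimension $\sum_{\alpha(\tau)>0}(\alpha(\tau)+g-1)>1$ \cite[\S10]{AB}. The Yang--Mills flow retracts the semistable stratum onto $\mathcal A^{\rm flat}$ \cite{Rade}. Hence $\mathcal A^{\rm flat}$ is $2$--connected; compare \cite{BLR}. The group $\mathcal G_0$ is connected, with fundamental group $\pi_3(K)=\Z$. So $R$ is simply connected and $H_2(R,\Z)=\Z$.

We use the standard description of the generator $L$ of $H^2(R,\Z)$; see \cite[\S9]{AB}, \cite{RSW}, \cite{Fr}. It is the descent of the line bundle with connection on $\mathcal A$ whose curvature is $\int_X(a\wedge a')$. The gauge group acts on this bundle through its moment map, the curvature. Automorphisms of the adjoint bundle have connection-preserving lifts, unique up to scalars. They yield a central extension $\widehat\cH$ of $H^1(X,Z)$ by ${\rm U}(1)$, and an action of $K\times\widehat\cH$ on $L$.

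Weights are therefore defined, also at connections that are not flat. Since the lifts preserve the connection, the weight is constant on the affine space of connections fixed by a given automorphism. Let $\widehat F_\theta$ be the set of weights over $\theta$ that occur on $R$. We need two further consequences of the construction.

\smallskip
(i) Let $\prod K'_j\to K$ be a homomorphism, with the $K'_j$ simple and simply connected. Suppose that $c$ and $\theta$ are lifted to its center. Then $L$ pulls back to the product of the corresponding line bundles, each raised to the Dynkin index of its factor. Weights multiply accordingly.

\smallskip
(ii) For $\SU(n)$, the commutator of $\widehat\cH$ is $e_n^{\pm1}$, and a scalar $\zeta\in\mu_n$ has weight $\zeta^{\pm d}$. Indeed, let $\varpi$ be the first fundamental coweight, so that $(\varpi,\varpi)=1-1/n$. A class $x\in H^1(X,\Z)$ acts on diagonal connections by translation by $x\otimes\varpi$, and a commutator is the holonomy around a parallelogram. The weight of $\exp\varpi$ is read off from the moment map at a diagonal connection of total curvature $d\varpi$.

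\smallskip
These signs play no role, and we do not distinguish between the two orientations of the central circle.

\subsection{Fixed points of one class}

Let $\alpha_i^\vee$ be the simple coroots, together with $\alpha_0^\vee$, the coroot of the lowest root. Write $\sum m_i\alpha_i^\vee=0$ with $m_0=1$. The fundamental alcove $\mathfrak A$ is defined by $\ell_i\geq0$, where $\ell_i(\xi)=(\alpha_i^\vee,\xi)$ for $i\neq0$ and $\ell_0(\xi)=(\alpha_0^\vee,\xi)+1$. Let $\varpi_i$ be the fundamental characters, with $\varpi_0=1$.

The center acts on $\mathfrak A$ and permutes the nodes $i$. Fix $\theta\in H^1(X,Z)$, with image $Z_\theta\subset Z$. For a $Z_\theta$--orbit $O$ of nodes, put $m_O=\sum_{i\in O}m_i$. The fixed set $\mathfrak A_\theta$ of $Z_\theta$ is a simplex. On it the $\ell_i$ with $i\in O$ have a common value $\ell_O$, and $\sum m_O\ell_O=1$. Any $k$ that realizes $\theta$ is conjugate to $\exp\xi$ for a unique $\xi\in\mathfrak A_\theta$.

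\begin{proposition}\label{one}\mbox{}
\begin{enumerate}
\item There is $c'\in Z$, equal to $c$ if $Z_\theta$ is cyclic, with the following property. For a suitable origin in the fiber of $\widehat\cH$ over $\theta$, which is the identity if $\theta=0$, the weights occurring with $k=\exp\xi$ are the solutions $\zeta$ of
\[
\zeta^{m_O}=\prod_{i\in O}\varpi_i(c')\qquad\text{for all $O$ with }\ell_O(\xi)>0 .
\]
In particular, $\widehat F_\theta\neq\emptyset$.
\item For $f\in\widehat F_\theta$, the pairs $(\rho,k)$ of weight $f$ form a connected set. Each nonempty slice of this set with $k$ fixed is also connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Z_\theta$ has at most two generators, $\theta$ kills a primitive homology class. So we may choose the standard generators $a_i,b_i$ of $\pi_1(X)$ with $\theta(b_g)=1$.

For $k=\exp\xi$, put $H_\xi=\{a\in K:aka^{-1}\in Z_\theta k\}$. Its identity component is the centralizer of $k$. Write the universal cover of $H_\xi^0$ as $S\times\mathfrak z$, with $S$ semisimple and $\mathfrak z\subset\mathfrak t$. The group $\pi_1(H^0_\xi)$ is the quotient of $Q^\vee$ by the $\alpha_i^\vee$ with $\ell_i(\xi)=0$.

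Represent the linear parts of the action of $Z_\theta$ on $\mathfrak A$ in the normalizer of the torus. This gives $\rho_0\in K^{2g}$, with $\rho_0(b_g)=1$, which is fixed by $(\exp\xi,\theta)$ for all $\xi\in\mathfrak A_\theta$. If $Z_\theta$ is cyclic, we use powers of one element, so that $\mu(\rho_0)=1$. Otherwise $K=\Spin(2n)$ with $n$ even. We then use the commuting real linear maps of $\mathbb C^n$ that send $z$ to $(\bar z_n,\dots,\bar z_1)$ and to $(\bar z_1,z_2,\dots,z_{n-1},\bar z_n)$. In both cases $c'=\mu(\rho_0)^{-1}c$ is central.

\smallskip
\emph{The fixed set for a given $\xi$.} The tuples fixed by $(k,\theta)$ are the $u\rho_0$ with $u\in(H_\xi^0)^{2g}$. The map $u\mapsto\mu(u\rho_0)\mu(\rho_0)^{-1}$ lifts to
\[
\mu_S\times\mu_{\mathfrak z}:S^{2g}\times\mathfrak z^{2g}\longrightarrow S\times\mathfrak z .
\]
For $\nu\in\mathfrak t$ with $\exp\nu=c'$, let $R_{\xi,\nu}\subset R$ be the image of the fiber over the exponential of $\nu$ in $S\times\mathfrak z$. These sets cover the fixed set of $(k,\theta)$. Applying deck transformations shows that $R_{\xi,\nu}$ depends only on $\nu$ modulo
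\[
\Lambda_\xi=\sum_{\ell_i(\xi)=0}\Z\alpha_i^\vee+\sum_{z\in Z_\theta}(z-1)Q^\vee .
\]

We claim that $\mu_S$ is onto and has connected fibers. By projection to the first $g-1$ handles, it suffices to prove this for the contribution of the last handle. That contribution is $(u,v)\mapsto u\tau(v)u^{-1}v^{-1}$, for an automorphism $\tau$ of $S$. We may change $\tau$ by inner automorphisms. Taking $\tau$ of finite order, we get the group-valued moment map of a component of the fused double of $S\rtimes\la\tau\ra$. Moment maps of compact connected quasi-Hamiltonian spaces for simply connected groups have connected fibers \cite[Theorem 7.2]{AMM}.

For surjectivity, let $\tau$ preserve a maximal torus of $S$. The average of $\det(1-w\tau)$ over the Weyl group is $1$, because the positive exterior powers of the reflection representation have no invariants. So we may assume that $v\mapsto\tau(v)v^{-1}$ maps this torus onto itself. The image of the moment map is invariant under conjugation, and the claim follows.

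The map $\mu_{\mathfrak z}$ is linear, with image the orthogonal complement of $\mathfrak z^{Z_\theta}$. Hence $R_{\xi,\nu}$ is nonempty exactly when $\nu$ is orthogonal to the open face of $\mathfrak A_\theta$ containing $\xi$, and it is then connected.

\smallskip
\emph{The weights.} Consider the connection that is flat with holonomy $\rho_0$ outside a disc, and has $\mathfrak t$--valued curvature of integral $\nu$ on the disc. For each $\xi$ it lives on a framed twisted $H_\xi$--bundle $P_{\xi,\nu}$. By the clutching construction, $P_{\xi,\nu}$ depends only on $\nu$ modulo $\Lambda_\xi$, and the points of $R_{\xi,\nu}$ are flat connections on it. All connections on $P_{\xi,\nu}$ have the same weight $w_\nu(\xi)$, which we write additively in $\R/\Z$. By the moment map formula, $w_\nu$ is an affine function on $\mathfrak A_\theta$ with differential $(\nu,\cdot)$.

Suppose that there are at least two orbits. Then
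\[
w_{\nu+\alpha_i^\vee}=w_\nu+\ell_i .
\]
Indeed, the two sides have the same differential, and they agree at a point of $\mathfrak A_\theta$ where $\ell_i=0$. Fix $\nu_0=\sum r_i\alpha_i^\vee$ with $r_0=0$ and $\exp\nu_0=c'$. Choose the origin so that $w_{\nu_0}=\sum r_i\ell_i$. If $\theta=0$, evaluation at $\xi=0$ shows that this origin is the identity. For $\nu=\sum\nu_i\alpha_i^\vee$ with $\nu_i\in r_i+\Z$, we obtain
\[
w_\nu=\sum_O\nu_O\ell_O,\qquad \nu_O=\sum_{i\in O}\nu_i .
\]
So $R_{\xi,\nu}$ is nonempty exactly when the ratios $\nu_O/m_O$ with $\ell_O(\xi)>0$ have a common value $t$. Its weight is then $t$. This proves (1).

Replacing every $\nu_i$ by $\nu_i+m_i$ preserves $\nu$ and adds $1$ to $t$. Therefore $t$ modulo $\Z$ determines $\nu$ modulo $\Lambda_\xi$, and the slices in (2) are connected. By (1), the compact set of pairs of weight $f$ maps onto a closed face of $\mathfrak A_\theta$. The fibers are connected, so this set is connected.

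If there is only one orbit, then $K=\SU(n)$, the class $\theta$ has order $n$, and $\xi$ is the barycenter. There are $n$ classes $\nu$ modulo $\Lambda_\xi$, and each $R_{\xi,\nu}$ is nonempty and connected. By (ii), translation by $H^1(X,Z)$ multiplies weights by arbitrary elements of $\mu_n$. Both assertions follow.
\end{proof}

Reading off the orbits on the extended Dynkin diagrams gives the following list. Here $\chi$ is the central character of the standard representation, and for $\Sp(n)$ and $\Spin(2n)$ we write $\chi(c)=(-1)^\epsilon$ with $\epsilon\in\{0,1\}$.
\begin{equation}\label{table}
\begin{array}{l|l}
K&\widehat F_\theta\text{ is a coset of}\\ \hline
\SU(n)&\mu_{\operatorname{ord}\theta}\cdot\mu_{n/h}\\
\Sp(n)&\mu_2,\text{ or }\{1\}\text{ if }\theta=0\text{ and }\epsilon=0\\
\Spin(2n+1),\ n\geq3&\mu_2\\
\Spin(2n),\ n\geq5&\mu_4,\text{ or }\mu_2\text{ if }\chi\theta=0\text{ and }\epsilon=0\\
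\Spin(8)&\mu_4\text{ if $Z_\theta$ and $c$ generate $Z$, otherwise }\mu_2
\end{array}
\end{equation}
For $E_6$ and $E_7$, the set $\widehat F_\theta$ is contained in a coset of $\mu_6$ and $\mu_{12}$ respectively.

\subsection{Simply connected simple groups}

Let $\mu_e$ be the group generated by $\widehat F_0$.

\begin{corollary}\label{sc}
The space $Y$ is simply connected, $H_2(Y,\Z)=\Z$, and $L^e$ descends to a generator of $H^2(Y,\Z)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{orbit} to the action of $K$ on $R$. By Proposition \ref{one}, the abelian group $U=C$ has generators $[\zeta]$, $\zeta\in\widehat F_0$, and they satisfy $[\zeta]^j=[\zeta^j]$. So its $p$--part is generated by a single $[\zeta]$, with $\zeta$ of maximal $p$--power order. Hence $w:U\to\mu_e$ is bijective.
\end{proof}

For $c=1$, this generator is the one found for the Picard group in \cite{BK}.

\section{Common fixed points}\label{s4}

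The group $\cH=\widehat\cH/\mu_e$ acts on the generating line bundle of $Y$. Let $F\subset\cH$ be the set of weights, that is, the image of $\bigcup_\theta\widehat F_\theta$. Each $Y^\theta$ is the disjoint union of the closed sets $Y_f$ of points of weight $f$, where $f\in F$ lies over $\theta$.

\begin{theorem}\label{pairs}
The pair $(\cH,F)$ is the one attached to $(K,c)$ in the introduction. Each $Y_f$ is connected. The sets $Y_f$ and $Y_{f'}$ meet if and only if $f$ and $f'$ are compatible.
\end{theorem}

The proof fills this section. We let $f,f'$ lie over $\theta,\phi$, which generate $B\subset H^1(X,Z)$. The weights at one point form a group. So $Y_f\cap Y_{f'}$ depends only on the group generated by $f$ and $f'$, and it is empty unless this group lies in $F$. A subgroup lying in $F$ maps injectively to $H^1(X,Z)$.

By Proposition \ref{one}, $Y_f$ is a union of connected \emph{pieces}, one for each preimage $\hat f\in\widehat F_\theta$ of $f$. We join them as follows. Suppose that $c$ and $\theta$ are lifted along $\SU(n)\times K'\to K$, where $\SU(n)$ has index one and degree $d$. The lift of $\theta$ has a fixed point, of weight $\hat f$ say. By (ii), the center of $\SU(n)$ then shows that
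\begin{equation}\label{join}
\text{this point lies on the pieces of all }\zeta\hat f\text{ with }\zeta\in\mu_{n/\gcd(n,d)}.
\end{equation}

\subsection{Special unitary groups}

Here $Y$ parametrizes polystable vector bundles of rank $n$ with a fixed determinant of degree $d$. The group $H^1(X,\mu_n)$ acts by tensor product, and $e=n/h$. The center joins all pieces of $Y_f$, so $Y_f$ is connected.

If $\theta$ has order $n$, the eigenvalues of $k$ form a coset of $\mu_n$, so $k^n=(-1)^{n-1}$. Hence $\widehat F_\theta$ consists of the $n$ solutions of $\hat f^n=(-1)^{(n-1)d}$. Taking powers and comparing with \eqref{table} gives $F=F_{n,d}$.

\begin{lemma}\label{typeA}
Let $o=\operatorname{ord}e_n(\theta,\phi)$. Then $Y^B\neq\emptyset$ if and only if $o$ divides $n/h$ and $|B|$ divides $nho$.
\end{lemma}

\begin{proof}
Suppose that $B$ fixes a polystable bundle $E$. The commutator of two weights at $E$ lies in $\widehat F_0$, so $o$ divides $n/h$.

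Assume first that $E$ is stable. Elements realizing $\theta$ and $\phi$ then commute up to a scalar, of order $b$ say. By (ii), $b$ divides $ho$. The subgroup $B_0$ generated by $\theta$ and $b\phi$ is realized by commuting matrices. The holonomy permutes their joint eigenspaces through a free action of the dual of $B_0$. So $|B_0|$ divides $n$, and $|B|$ divides $nho$.

In general, $E$ is a sum of $B$--orbits of stable bundles. Given a prime $p$, some orbit has total rank $m$ with $v_p(m)\leq v_p(n)$. Let $B'$ be the stabilizer of a member of this orbit, and let $n',h',o'$ be the corresponding numbers. Then $m=n'[B:B']$ and $h'=n'h/n$, and $|B|$ divides $mh'o'$. Lift $\theta,\phi$ to $H^1(X,\Q)$, and let $\omega$ be the cup product of the lifts. Then $o$ and $o'$ are the denominators of $n\omega$ and $m\omega$. Thus $v_p(mo')\leq v_p(no)$ and $v_p(h')\leq v_p(h)$. This proves necessity.

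For sufficiency, tensor products reduce us to $n=p^\nu$. The determinant can be corrected afterwards by a line bundle of degree zero. We use the following construction. Take $x,y\in H^1(X,\Z)$, and $P,Q\in\SU(m)$ whose commutator is a primitive $m$-th root of unity. The tuple $\gamma\mapsto P^{x(\gamma)}Q^{y(\gamma)}$ defines a polystable bundle fixed by $x/m$ and $y/m$. Its degree can be any unit multiple of $\la x,y\ra$ modulo $m$. We call it a Heisenberg bundle.

Choose $d$ in its class modulo $n$ so that $\beta=v_p(d)\leq\nu$. Write $B$ as the direct sum of cyclic groups generated by $x/p^{a}$ and $y/p^{b}$, of orders $p^a$ and $p^b$. Put $t=a+b-\nu$ and $\kappa=v_p\la x,y\ra$. The two conditions become
\[
t-\kappa\leq\nu-\beta,\qquad\min(t,\kappa)\leq\beta .
\]

If $\kappa\leq\beta$, put $j=\beta-\kappa$ and take a Heisenberg bundle of rank $n/p^j$ and degree $d/p^j$. Its $B$--orbit has length $p^i$, where
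\[
i\leq\max(a-\nu+j,0)+\max(b-\nu+j,0)\leq j .
\]
The sum of this orbit, taken $p^{j-i}$ times, is fixed by $B$.

If $t\leq0$, take the direct image of a polystable bundle of rank $p^{-t}$ and degree $d$ on the abelian cover defined by $B$.

There remains the case $0<t\leq\beta<\kappa$. On the cover defined by $p^tB$, the classes $x/p^{a-t}$ and $y/p^{b-t}$ become integral, with cup product $\la x,y\ra$. They give a Heisenberg bundle of rank $p^t$ and degree $d$. Its direct image has rank $n$ and is fixed by $B$.
\end{proof}

It remains to match the weights. Two lifts of $B$ lying in $F$ differ by a character $B\to{\rm U}(1)/\mu_{n/h}$. By \eqref{table}, this character kills the $(n/h)$--torsion of $B$. It therefore lifts to a character $B\to{\rm U}(1)$, which has the form $e_n(\eta,\cdot)$. So the two lifts are conjugate, and translating a point of $Y^B$ produces all of them. This proves Theorem \ref{pairs} for $\SU(n)$.

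We shall often use the case of $\SU(2)$. In degree $d$, two classes have a common fixed point exactly when they are linearly dependent or have cup product $d$. A weight $\hat f$ over $x$ has square $-1$ if $d=1$ and $x\neq0$, and square $1$ otherwise.

\subsection{Symplectic and even spin groups}\label{even}

Let $K$ be $\Sp(n)$ with $n\geq2$, or $\Spin(2n)$ with $n\geq5$. The standard representation $K\to\SU(2n)$ has index $1$, respectively $2$. By \eqref{table} and Corollary \ref{sc}, it pulls the generating line bundle back to the generating line bundle. So $\cH$ is the pullback of $\cH_{2n,\epsilon n}$, and $F$ lies in the preimage of $F_{2n,\epsilon n}$. Both sets have two elements over $\theta$ if $\epsilon=0$ and $\chi\theta\neq0$, and one otherwise. Hence they are equal.

For $\Sp(n)$, the connectedness of $Y_f$ follows from \eqref{join} applied to $\SU(2)^n$. For $\Spin(2n)$, apply \eqref{join} to
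\begin{equation}\label{six}
\SU(4)\times\Spin(2n-6)\longrightarrow\Spin(2n),
\end{equation}
giving $\SU(4)$ degree $2$ if $\epsilon=0$ and odd degree if $\epsilon=1$. When two elements of $F$ lie over $\theta$, translating the first factor by $H^1(X,\mu_4)$ reaches both.

Mapping to $\SU(2n)$ shows that compatibility is necessary. For the converse, put $x=\chi\theta$ and $y=\chi\phi$ in $H^1(X,\mathbb F_2)$. After a change of generators, compatibility implies one of the following:
\begin{itemize}
\item $y=0$;
\item $x,y$ are independent, and either $n$ is even or $\la x,y\ra=\epsilon$.
\end{itemize}
We show that in these cases every component of $Y^\theta$ meets every component of $Y^\phi$.

\subsubsection*{The groups $\Sp(n)$}
The case $y=0$ is trivial. If $\la x,y\ra=\epsilon$, use $\SU(2)^n$ and translate the first factor. If $n$ is even, the subgroup $\Sp(2)^{n/2}$ reduces us to $\Sp(2)=\Spin(5)$. Take the diagonal tuple in $\SO(5)$ with characters
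\[
u+x,\quad u+y,\quad u,\quad a,\quad a+u+x+y,\qquad\text{where }u\neq x+y .
\]
A suitable $a$ gives it the class $w_2$ prescribed by $c$. The Clifford elements $e_1e_3$ and $e_2e_3$ realize $x$ and $y$. Their $(-1)$--eigenbundles have $w_2=\la u,x\ra$ and $w_2=\la u,y\ra$, and these two numbers can be chosen freely. When $\epsilon=0$ they distinguish the weights, because the slices in Proposition \ref{one}(2) are connected.

\subsubsection*{The groups $\Spin(2n)$}
Let $v$ generate the kernel of $\Spin\to\SO$. An orthogonal splitting of $\R^{2n}$ into even-dimensional parts gives a homomorphism from a product of spin groups. Its kernel consists of the elements equal to $v$ in an even number of factors and to $1$ elsewhere. A factor $\Spin(4)=\SU(2)^2$ is called a \emph{block}. We say that it has type $(t,u)$ if $\theta$ and $\phi$ are lifted there to $(t,t+x)$ and $(u,u+y)$. Its two degrees have sum $\epsilon$.

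Suppose that $y=0$, so that $\phi=y'v$. If $\epsilon=0$, use \eqref{six} with degree $2$, and lift $\phi$ to the first factor. There $o\leq2$ and $|B|\leq8$, so Lemma \ref{typeA} gives a common fixed point. Translating the first factor reaches every component of $Y^\theta$. If $\epsilon=1$, use $\Spin(4)\times\Spin(2n-4)$, lift $\phi$ to the block, and give the block type $(0,y')$ and second degree $\la x,y'\ra$.

From now on $x,y$ are independent. A block of type $(0,y)$ has a common fixed point for any degrees. If $n$ is odd, use $\SU(4)$ together with blocks of this type. The cup product of the lifts to $\SU(4)$ has parity $\epsilon$, so we may take it as the degree there. Lemma \ref{typeA} and translation in $\SU(4)$ give the assertion.

If $n$ is even, use $n/2\geq3$ blocks. The only constraints on the lifts are the sum of the $t$, the sum of the $u$, and the sum of the first degrees. If $\epsilon=1$, take blocks of types $(0,u)$ and $(t,0)$, with second degrees equal to the cup products in their second factors. Give the other blocks type $(0,y)$. All constraints can then be met.

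Finally, let $\epsilon=0$, so that each block has a single degree $d$. The two elements of $F$ over $\theta$ are distinguished by $\hat f^2=(-1)^\sigma$. Here $\sigma$ counts the factors $\SU(2)$ of degree $1$ in which the lift of $\theta$ vanishes. For a block put
\[
\lambda=\la t,y\ra+\la x,u\ra+\la x,y\ra ,
\]
the sum of the cup products in its two factors. The commutator of $\hat f$ and $\hat f'$ is $(-1)^{\sum\lambda}$. So we must obtain, for $(\theta,\phi,\theta+\phi)$, every triple $(\sigma_1,\sigma_2,\sigma_3)$ with sum $\sum\lambda$. The following blocks have common fixed points.
\[
\begin{array}{l|c|c}
\text{type}&d&\text{contribution}\\ \hline
(t,u)\text{ with }\lambda=0&\la t,u\ra&(0,0,0)\\
(0,u),\ u\neq0&\lambda&(\lambda,0,0)\\
(t,0),\ t\neq0&\lambda&(0,\lambda,0)\\
(t,t),\ t\neq0&\lambda&(0,0,\lambda)\\
(0,y)&\text{any}&(d,d,0)
\end{array}
\]
Give all but three blocks type $(0,y)$ and degree $0$. Let $t_0,u_0,d_0$ be the sums required of the remaining three.

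If some $\sigma_i$ vanishes, we may choose the generators of $B$ so that $\sigma_3=0$. Take the types $(0,u_0+u)$, $(t_0+t,0)$ and $(t,u)$. The requirements prescribe $\la t,y\ra$, $\la x,u\ra$ and $\la t,u\ra$. Since $g\geq2$, they can be met with $t\notin\{0,x,t_0\}$ and $u\neq u_0$.

For $(1,1,1)$ with $d_0=1$, take the same types with $u=t$. This imposes two linear conditions on $t$. They have at least four solutions, hence one outside $\{0,t_0,u_0\}$.

For $(1,1,1)$ with $d_0=0$, put $a=t_0+u_0+y$. Take $(0,y)$ with degree $1$, then $(t_0+t,t_0+t)$, and then $(t,t+a)$ with $\lambda=d=0$. The conditions are $\la t,x+y\ra=\la x,a+y\ra$ and $\la t,a\ra=0$. They are consistent even if $a=x+y$, and they have a solution $t\neq t_0$.

\subsection{Odd spin groups and exceptional groups}

We must show that every $Y^\theta$ is connected and that any two of these sets meet. Then $F$ is a subgroup that splits $\cH$, as asserted. There is nothing to prove if $Z$ is trivial.

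For $\Spin(2n+1)$ with $n\geq3$, use $\Spin(4)\times\Spin(2n-3)$. Lifting $c$ to $(v,cv)$ gives connectedness, by \eqref{join}. Lifting $\theta$ to the first factor and $\phi$ to the second gives a common fixed point.

For $E_6$ and $E_7$, let $p=|Z|$. Taking powers of $(k,\theta)$ shows that $Y^\theta$ is covered by the pieces whose weights have $p$--power order. These weights lie in a coset of $\mu_3$, respectively $\mu_4$.

In additive notation, the kernel of $\SU(3)^3\to E_6$ is generated by $(1,1,1)$, and both $(0,1,2)$ and $(2,0,1)$ map to a generator of $Z$. We can prescribe the degree of any one factor. A nonzero degree gives connectedness, by \eqref{join}. Lift $\theta$ and $\phi$ along these two vectors. They overlap only in the third factor, whose degree we take to be their cup product there.

For $\Spin(12)\times\SU(2)\to E_7$, the group $Z$ lies in the first factor. Each $c$ has a lift whose first component is $-1$ in $\SO(12)$. Both assertions therefore follow from the case $n=6$, $\epsilon=1$ of Section \ref{even}.

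\subsection{The group \texorpdfstring{$\Spin(8)$}{Spin(8)}}

Let $\chi_1,\chi_2,\chi_3:Z\to\mathbb F_2$ be the nonzero characters. Put $x_j=\chi_j\theta$, $y_j=\chi_j\phi$ and $\epsilon_j=\chi_j(c)$, and set $x_0=y_0=0$ and $\epsilon_0=0$. The letters $j,l,m$, when used together, denote $1,2,3$ in some order.

\begin{definition}\label{d4}
Take the central extension of $H^1(X,Z)$ by ${\rm U}(1)$ with commutator $(-1)^{b}$, where $b=\sum_j\la x_j,y_j\ra$. Let $\cH$ be its quotient by $\pm1$. Call an element of $\cH$ \emph{even} or \emph{odd} if its lifts have square $1$ or $-1$. The set $F$ consists of all even elements, and of the odd elements over those $\theta$ for which $Z_\theta$ and $c$ generate $Z$.

Two elements of $F$ are \emph{compatible} if the group they generate lies in $F$, and either contains at most one odd element or contains distinct odd elements over classes $\theta,\phi$ satisfying one of these conditions:
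\begin{itemize}
\item[(a)] there is $j\in\{0,1,2,3\}$ with $\epsilon_j=0$ such that, for each $i$, the classes $x_i$ and $y_i+y_j$ are dependent or have cup product $1+\epsilon_i$;
\item[(b)] for some $j,l,m$ we have $\epsilon_j=0$, $x_j=y_j$ and $\la x_l,x_m\ra=1+\epsilon_l$.
\end{itemize}
\end{definition}

Let $H=\SU(2)^4/\mu_2\subset K$, with factors numbered $0,\dots,3$. Its normalizer permutes the factors through the Klein four-group. On a tuple $(\rho_0,\dots,\rho_3)$, the three real $8$--dimensional representations of $K$ are
\[
V_j=(\rho_0\otimes\rho_j)\oplus(\rho_l\otimes\rho_m).
\]
Write $\rho_i\sim\rho_{i'}$ if these are conjugate up to a twist by $H^1(X,\mu_2)$. This holds exactly when $\rho_i\otimes\rho_{i'}$ has an invariant real line.

The lifts of $\theta$, $\phi$ and $c$ are $t_i=t_0+x_i$, $u_i=u_0+y_i$ and $d_i=d_0+\epsilon_i$. Hence the commutator is as stated. The parity of a weight is the number of $i$ with $d_i=1$ and $t_i=0$. A lift with all $t_i\neq0$ is even. If $Z_\theta$ and $c$ generate $Z$, the \emph{standard lift} $t_0=0$, $d_0=1$ is odd. Both parities occur with $d_0=1$. So \eqref{table} and \eqref{join} show that $F$ is as stated and that each $Y_f$ is connected. For the rest we may assume that $|B|=4$.

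\subsubsection*{Compatible elements have a common fixed point}
Put $\gamma_i=d_i+\la t_i,u_i\ra$, so that $\sum\gamma_i=b$.

Suppose that no element is odd. Then $b=0$, and it suffices to make $\gamma=0$. Changing $d_0$ adds $(1,1,1,1)$ to $\gamma$. Changing $t_0$ and $u_0$ moves the class of $\gamma$ in $Z$ by any element of $Z_\theta+Z_\phi$. So we succeed unless $x_j=y_j=0$ and $\epsilon_j=1$ for some $j$.

In that case $\theta=xv$ and $\phi=yv$, where $v$ generates $\ker\chi_j$. For each nonzero $a\in H^1(X,\mathbb F_2)$ there is a tuple in the dihedral subgroup of order $8$ of ${\rm O}(2)$ with determinant $a$ and commutator product $-1$. Take the sum of four such planes, with determinants $a$, $a+x$, $a+y$ and $a+x+y$. After conjugation by a reflection, if necessary, it lifts to $R$. The classes $\theta$ and $\phi$ are realized by lifts of $-1$ on two of the planes. These lifts are involutions, so their weights are even.

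Suppose that only the element over $\theta$ is odd, so that $b=1$. Take the standard lift of $\theta$. Then $\gamma_0=1$ and $\gamma_1+\gamma_2+\gamma_3=0$. Also $\gamma_j=0$ whenever $j\geq1$ and $x_j=0$. So we can choose $u_0\neq0$ with $\gamma=(1,0,0,0)$. This gives a common fixed point at which $\phi$ is even.

Under (a), take the standard lift of $\theta$ and $u_i=y_i+y_j$. Under (b), take the standard lift with $\rho_0=\rho_j$, with $\rho_l$ fixed by $x_l$ and $x_m$, and with $\rho_m$ the twist of $\rho_l$ by $x_l+y_l$. Each half of $V_j$ then contains an invariant line. A lift of $-1$ on these two lines realizes $\theta+\phi$. Only one element of $F$ lies over $\theta+\phi$, so the weights are the required ones.

\subsubsection*{A common fixed point implies compatibility}
Let $\theta$ and $\phi$ both have odd weight at $\rho$. We prove (a) or (b), possibly after exchanging them.

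If $\rho$ lies in $H$ and $B$ is realized in $H$, then (a) holds. Indeed, each of the two lifts vanishes in a factor of degree $1$, and the normalizer of $H$ moves the factor for $\theta$ to position $0$.

If neither $\theta$ nor $\phi$ is onto $Z$, we may assume that $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,0)$, that $x_1=0$, and that $y_1$ or $y_2$ vanishes. Then (a) holds with $j=3$ or $j=0$.

So let $\theta$ be onto. Then $\mathfrak A_\theta$ is a segment. Even lifts with all $t_i\neq0$ are realized by noncentral involutions, which lie over the vertex with $m_O=2$. That vertex carries only two weights, so by Proposition \ref{one} the odd weights occur only over the other vertex. Hence any $k$ realizing $\theta$ at $\rho$ is conjugate to the element $(1,\mathbf i,\mathbf i,\mathbf i)$ given by the standard lift. The centralizer of its square is $H$, and $\rho$ commutes with $k^2$. Therefore
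\begin{equation}\label{std}
\rho\text{ is conjugate to a fixed point of the standard lift of }\theta .
\end{equation}

Suppose that some nonzero $\psi\in B$ has $\chi_j\psi=0$, and put $\rho$ in the form \eqref{std}. An element realizing $\psi$ commutes with $\rho$ on $V_j$. Decompose both halves of $V_j$ into real irreducibles. Within its component of the centralizer, this element can be chosen to act by $\pm1$ on each summand. It then lies in $H$, unless both halves have a summand of odd dimension. In that event $\rho_0\sim\rho_j$ and $\rho_l\sim\rho_m$. So $\epsilon_j=0$, and $\rho_l$ is fixed by $x_l$ and $x_m$. The weight over $\psi$ is then even, so $\psi=\theta+\phi$, and (b) holds.

It remains to treat the case where all nonzero elements of $B$ are onto. A compact Lie group has a finite subgroup meeting all its components \cite[Lemme 5.11]{BS}. So some finite group $P\subset K$ realizes exactly $B$ at $\rho$. Take $P$ minimal. It is then a $2$--group, and the kernel $P_0$ of $P\to B$ is its Frattini subgroup. We saw that $k^2\notin Z$. Hence some $a\in P_0$ maps to a central involution of $PZ/Z$. The centralizer $Z_K(a)$ contains $\rho$ and is normalized by $P$. It has type $A_3T_1$ or $A_1^4$.

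In the first case, some element of $P\setminus P_0$ centralizes $T_1$, and so lies in $Z_K(a)$. The class it realizes takes values in the cyclic center of the factor $A_3$, a contradiction. So we may assume that $Z_K(a)=H$, and write $\rho=(\rho_i')$. The action of $P$ on the four factors passes through $B$. If it is trivial, then $P\subset H$ and (a) holds. Assume that it is not.

A point for $\SU(2)$ has stabilizer of order at most $4$ in $H^1(X,\mu_2)$. A stabilizer of order $4$ determines its adjoint representation. If $\psi\in B$ acts as $(0\,j)(l\,m)$, then $\rho'_0\sim\rho'_j$ and $\rho'_l\sim\rho'_m$, and $\chi_j\psi$ fixes all the $\rho'_i$. There are two possibilities.
\begin{itemize}
\item If $B$ acts faithfully, all the $\rho'_i$ are equivalent. Their stabilizer contains the three classes $\chi_j\psi$ just described.
\item If some $\psi'\neq0$ acts trivially, all four stabilizers equal $\chi_j(B)$. So again all the $\rho'_i$ are equivalent. Their stabilizer contains $\chi_j\psi$, $\chi_j\psi'$ and $\chi_l\psi'$.
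\end{itemize}
In either case $c=1$, every $V_j$ has an invariant line, and $x_1,x_2,y_1,y_2$ are linearly dependent. All nonzero elements of $B$ are onto, so after renumbering the relation is $x_2=y_1$.

Now write $\rho=(\rho_i)$ as in \eqref{std}. The invariant lines force two of $\rho_1,\rho_2,\rho_3$ to be equivalent. These have degree $1$, so $\la x_1,x_2\ra=1$. Then (a) holds with $j=3$ if $\la x_1,y_2\ra=1$, and with $j=2$ otherwise. This completes the proof of Theorem \ref{pairs}. \qed

\section{Second homotopy group of a moduli space}

We return to the notation of the introduction.

\subsection{All reductive groups}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the product of the twisted moduli spaces of the pairs $(K_i,c_i)$. A maximal compact subgroup of $G$ is $(K\times\R^r)/\Lambda$, where $\Lambda=\pi_1(G)$ and $\Lambda\cap K=A$. Ramanathan's description of polystable bundles by projectively flat connections (\cite{Ra}, \cite[\S\S6, 10]{AB}) gives a homeomorphism
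\[
\M\cong(Y\times\R^{2gr})/H^1(X,\Lambda).
\]
Since $\Lambda/A$ is a lattice in $\R^r$, the space $(Y/\Gamma)\times\R^{2gr}$ is a Galois covering of $\M$ with group $\Z^{2gr}$.

By Proposition \ref{one} and Corollary \ref{sc}, the action of $\Gamma$ on $Y$ satisfies the hypotheses of Section \ref{s2}. Fixed loci in $Y$ are products of fixed loci in the factors. By Theorem \ref{pairs}, their components are indexed by $F$, and the relations of Section \ref{s2} become \eqref{rel}. Proposition \ref{orbit} now shows that $Y/\Gamma$ is simply connected and that $\pi_2(Y/\Gamma)\cong\Z^s\oplus\cT$.
\end{proof}

\subsection{The torsion subgroup}

\begin{proof}[Proof of Theorem \ref{ex}]
(1) Each generator of $U$ has the same order as its image in $\Gamma$, and $U$ is nilpotent.

\smallskip
(2) There are two factors $\SU(p)$, of degrees $1$ and $0$, and $\Gamma=H^1(X,\mu_p)$. The image of $U$ is the Heisenberg group of order $p^{2g+1}$ and exponent $p$. The set $F$ consists of its identity and its noncentral elements.

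Independent classes never have compatible lifts: the first factor requires $e_p(\theta,\phi)\neq1$, and the second requires $e_p(\theta,\phi)=1$. All elements of $F$ over a given class are conjugate. Hence $U^{\rm ab}$ is a sum of copies of $\Z/p$, one for each line in $\Gamma$.

The commutator map $\bigwedge^2\Gamma\to[U,U]$ kills $\theta\wedge\phi$ whenever $e_p(\theta,\phi)=1$. These elements span the kernel of the pairing. So $[U,U]$ maps isomorphically onto the center of the Heisenberg group, and $\cT\cong\ker(U^{\rm ab}\to\Gamma)$.

\smallskip
(3) By taking products of groups, it suffices to produce elements of arbitrarily large $p$--power order for each prime $p$. Let $q=p^b$, $n=q^2$ and $A=(\Z/n)^{2g+1}$. Take one factor ${\rm SL}_n$ for each surjection $\chi:A\to\Z/n\cong\mu_n$. Let $G$ be the quotient of their product by $A$, and let $\delta\in A$ have order $n$. Put $V=H^1(X,\Z/n)$, so that $\Gamma=\Hom(A^*,V)$. Call $\theta\in\Gamma$ \emph{regular} if it maps $\delta^\perp\subset A^*$ isomorphically onto $V$.

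We claim that if $\theta$ is regular, $j<b$, and $p^j\theta$ and $\phi$ have a common fixed point, then $\phi\in\Z\theta+q\Gamma$. Identify $\delta^\perp$ with $V$ by $\theta$. Choose $\chi_0\in\ker\theta$ with $\chi_0(\delta)=1$, and write $p^j\phi(x+\chi_0)=Mx+y$ for $x\in V$.

Let $x$ have order $n$. The factor indexed by $x$ has degree $0$, so Lemma \ref{typeA} gives $\la x,Mx\ra=0$. If moreover $\la x,y\ra=0$, then the factor indexed by $x+\chi_0$ has $h=o=1$. So $p^jx$ and $\phi(x+\chi_0)$ generate a group of order at most $n$, which gives
\[
Mx+y\in\Z x .
\]
The module $y^\perp$ contains a free summand of $V$ with a basis $x_1,x_2,x_3$. Applying the last relation to $x_i$, $x_l$ and $x_i+x_l$ gives $y\in\Z x_i+\Z x_l$ for all $i\neq l$. Hence $y=0$. Every $x$ of order $n$ is then an eigenvector of $M$, so $M$ is scalar. Thus $p^j\phi\in\Z\theta$. The claim follows, since the $p^j$--torsion of $\Gamma$ lies in $q\Gamma$.

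Let $\Sigma$ be the union of the groups $\Z\theta+q\Gamma$ with $\theta$ regular. Fix a regular $\theta_0$ and a homomorphism $\lambda:\Gamma\to\Z/q$ with $\lambda(\theta_0)=1$. Let $\varphi$ equal $\lambda$ on $\Sigma$ and $0$ elsewhere. Every element of $\Sigma\setminus q\Gamma$ has the form $p^j\theta$ with $\theta$ regular and $j<b$. By the claim, on a subgroup with a fixed point $\varphi$ equals either $\lambda$ or $0$. It therefore defines a homomorphism $\varphi:U\to\Z/q$.

Write $\theta_0=\theta_1+\theta_2$, where $\theta_1$ and $\theta_2$ are nonzero modulo $p$ and not regular. Choose $f_i\in F$ over $\theta_i$, and put $u=[f_0][f_2]^{-1}[f_1]^{-1}$. Then $\varphi(u)=1$. The elements of $\cH_n$ of order dividing $2n$ form a subgroup. So every coordinate of the image of $u^2$ in $\cH$ comes from $\mu_n$.

Each coordinate can be cancelled by an element $[\zeta f][f]^{-1}$, where $f$ lies over a class of order $n$ in that factor and $\zeta\in\mu_n$ acts in that factor only. Such elements are killed by $\varphi$. Hence $2\in\varphi(\cT)$, and $\cT$ has an element of order $q/\gcd(2,q)$.
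\end{proof}

\begin{thebibliography}{AMM}

\bibitem[AGG]{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, On the second homotopy group of spaces of commuting elements in Lie groups, arXiv:2009.09045.

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued moment maps, \emph{J. Differential Geom.} \textbf{48} (1998).

\bibitem[Ar]{Ar} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} \textbf{64} (1968).

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983).

\bibitem[BLS]{BLS} A. Beauville, Y. Laszlo and C. Sorger, The Picard group of the moduli of $G$-bundles on a curve, \emph{Compositio Math.} \textbf{112} (1998).

\bibitem[BHH]{BHH} I. Biswas, A. Hogadi and Y. I. Holla, Unramified Brauer group of the moduli spaces of ${\rm PGL}_r(\mathbb C)$-bundles over curves, arXiv:1205.3667.

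\bibitem[BH]{BH} I. Biswas and Y. I. Holla, Brauer group of moduli of principal bundles over a curve, arXiv:1012.4550.

\bibitem[BLR]{BLR} I. Biswas, S. Lawton and D. Ramras, Fundamental groups of character varieties: surfaces and tori, arXiv:1412.4389.

\bibitem[BMP]{BMP} I. Biswas, S. Mukhopadhyay and A. Paul, Fundamental groups of moduli of principal bundles on curves, arXiv:1609.06436.

\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, Almost commuting elements in compact Lie groups, \emph{Mem. Amer. Math. Soc.} \textbf{157} (2002).

\bibitem[BS]{BS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, \emph{Comment. Math. Helv.} \textbf{39} (1964).

\bibitem[BK]{BK} A. Boysal and S. Kumar, Explicit determination of the Picard group of moduli spaces of semistable $G$-bundles on curves, \emph{Math. Ann.} \textbf{332} (2005).

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

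\bibitem[DU]{DU} G. D. Daskalopoulos and K. K. Uhlenbeck, An application of transversality to the topology of the moduli space of stable bundles, \emph{Topology} \textbf{34} (1995).

\bibitem[FLR]{FLR} C. Florentino, S. Lawton and D. Ramras, Homotopy groups of free group character varieties, arXiv:1412.0272.

\bibitem[Fr]{Fr} D. S. Freed, Classical Chern--Simons theory, I, \emph{Adv. Math.} \textbf{113} (1995).

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Generalised Prym varieties as fixed points, \emph{J. Indian Math. Soc.} \textbf{39} (1975).

\bibitem[Rd]{Rade} J. R\aa de, On the Yang--Mills heat equation in two and three dimensions, \emph{J. Reine Angew. Math.} \textbf{431} (1992).

\bibitem[RSW]{RSW} T. R. Ramadas, I. M. Singer and J. Weitsman, Some comments on Chern--Simons gauge theory, \emph{Comm. Math. Phys.} \textbf{126} (1989).

\bibitem[Ra]{Ra} A. Ramanathan, Stable principal bundles on a compact Riemann surface, \emph{Math. Ann.} \textbf{213} (1975).

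\end{thebibliography}

\end{document}
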